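# Sharp convergence rates in $L^2$ for state constrained elliptic optimal control: the order 4/3 of linear finite elements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the standard Lagrange finite element discretization of a distributed elliptic optimal control problem with a pointwise state constraint in two and three dimensions. For a regular active set, we show that linear elements on quasi-uniform meshes approximate the optimal state in $L^2(\Omega)$ with order $4/3$, up to a logarithm. In two dimensions this also holds in the interior maximum norm. An example with smooth data shows that the order $4/3$ is sharp. Second order is recovered for affine bounds, for locally uniform meshes, and for higher order elements.

## 1 Introduction

Optimal control problems with pointwise bounds on the state are a classical topic in the analysis [Cas86, BK03] and the numerical treatment [DH07, Mey08, CMV14, BS17] of PDE constrained optimization. The standard model problem is to minimize

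$$
\tfrac12\|y-y_d\|^2_{L^2(\Omega)}+\tfrac\beta2\|u\|^2_{L^2(\Omega)}
\quad\text{subject to}\quad -\Delta y=u \text{ in }\Omega,\quad y=0\text{ on }\partial\Omega,\quad y\le\psi\text{ in }\Omega. \tag{1.1}
$$

Its standard discretization uses linear finite elements and imposes the bound at the nodes. The $L^2$-error of the control has been studied in [DH07, Mey08, CMV14, BGS20]; it is of first order up to a logarithm. The same bound for the state follows by stability.

Without the constraint, a duality argument gives second order for the state. With the constraint, computations also show a higher order for the state, but the theory is incomplete. Neitzel and Wollner [NW18] prove higher order $L^2$-estimates for a fixed finite number of constraints and in a case of weakly active constraints. A justification of higher order convergence in lower order norms is the first open problem listed in Brenner's survey [Bre20]. The difficulty is that (1.1) is a variational inequality, for which the Aubin–Nitsche argument can fail even in one dimension [CM18].

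### Contribution of the present work

We determine the order of the state error for strictly complementary problems whose active set is a smooth domain. This is the regular situation studied in [BK03]. On general meshes the order is neither one nor two. For linear elements we prove

$$
\|\bar y-\bar y_h\|_{L^2(\Omega)}\lesssim (h^2|\log h|)^{2/3}
$$

on all quasi-uniform meshes in two and three dimensions, together with a corresponding maximum norm estimate in two dimensions. We also construct smooth data and quasi-uniform meshes for which the error is bounded above and below by multiples of $h^{4/3}$.

The upper bounds are expressed in terms of one number $\delta$, which measures how well the scheme reproduces $\psi$ at the nodes. The control error is $O(\delta^{1/2})$ and the state error is $O(\delta^{2/3})$. This also identifies cases with second order (Corollary 4.9).

A factor $|\log h|^{2/3}$ remains between our upper and lower bounds. Active sets without interior are not covered.

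Dual problems adapted to the active set go back to Natterer [Nat76] and Mosco [Mos77] in the second order case. The lifting of the discrete error to $H^2$ and the use of vertex interpolation in the energy estimate are taken from [BS17, BGS20]. The main new steps are the comparison function of Lemma 4.3, the slope estimate of Lemma 4.6, and the boundary layer analysis of Section 5.

### Outline

Section 2 introduces the discretization and describes the solution near the free boundary. Section 3 provides the dual solutions. In Section 4 we bootstrap from an energy estimate to estimates on the free boundary, and from these to the $L^2$ and maximum norms. Section 5 contains the example.

### Notation

The domain $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, is a bounded convex polygon or polyhedron. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and the norm of $L^2(\Omega)$, and $\|\cdot\|_j$ for the norm of $H^j(\Omega)$. We set

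$$
Y:=H^2(\Omega)\cap H^1_0(\Omega),\qquad a(y,v):=\beta(\Delta y,\Delta v)+(y,v).
$$

By convexity, $-\Delta:Y\to L^2(\Omega)$ is an isomorphism [Gri85], so $a$ is coercive on $Y$. For a measure $\nu$ we write $\nu(v)=\int v\,d\nu$. Finally, $v_\pm=\max(\pm v,0)$.

### Meshes and finite element spaces

The meshes $\mathcal T_h$ are conforming, simplicial, shape-regular and quasi-uniform. The space $V_h\subset H^1_0(\Omega)$ is the Lagrange space of fixed degree $k\ge1$, and $\mathcal N_h$ is the set of its interior nodes. We set $\ell_h:=|\log h|$ for $k=1$ and $\ell_h:=1$ for $k\ge2$.

We use the nodal interpolant $I_h$, the piecewise linear vertex interpolant $J_h$, the $L^2$-projection $Q_h$ and the Ritz projection $R_h$. The operator $A_h:V_h\to V_h$ is defined by $(A_hv_h,q_h)=(\nabla v_h,\nabla q_h)$ for all $q_h\in V_h$. The projection $Q_h$ is uniformly bounded in $L^1$ and $L^\infty$ [DDW75]. For $v\in Y$ we have $A_hR_hv=-Q_h\Delta v$ and the standard estimates

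$$
\|v-R_hv\|+h\|v-R_hv\|_1+h^{d/2}\|v-R_hv\|_{L^\infty(\Omega)}\lesssim h^2\|v\|_2. \tag{1.2}
$$

They also hold for $v-J_hR_hv=(v-J_hv)+J_h(I_hv-R_hv)$. For fixed open sets $D'\Subset D\Subset\Omega$, the interior estimates of Schatz and Wahlbin [SW77, SW95] state that

$$
\|v-R_hv\|_{L^\infty(D')}\lesssim \ell_h\|v-I_hv\|_{L^\infty(D)}+\|v-R_hv\|, \tag{1.3}
$$

$$
\|v-R_hv\|_{W^{1,\infty}(D')}\lesssim \|v-I_hv\|_{W^{1,\infty}(D)}+\|v-R_hv\|. \tag{1.4}
$$

### Notational conventions

- Constants, including those in $\lesssim$ and $\simeq$, may depend on the data, on $k$, and on the mesh regularity, but not on $h$.
- The mesh size $h$ is sufficiently small throughout.

## 2 Model problem with a regular active set

Let $\beta>0$, $y_d\in L^2(\Omega)$, and $\psi\in C(\overline\Omega)$ with $\psi>0$ on $\partial\Omega$. Problem (1.1) has a unique solution $(\bar y,\bar u)$. We introduce the gap, the active set and the inactive set by

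$$
w:=\psi-\bar y,\qquad \mathcal A:=\{w=0\}\Subset\Omega,\qquad G:=\Omega\setminus\mathcal A .
$$

A function $\bar y\in Y$ with $\bar y\le\psi$ is optimal if and only if there is a finite measure $\mu\ge0$ supported in $\mathcal A$ with

$$
a(\bar y,v)=(y_d,v)-\mu(v)\qquad\forall v\in Y, \tag{2.1}
$$

see [Cas86, Bre20].

The discrete problem minimizes the same functional over $(y_h,u)\in V_h\times L^2(\Omega)$ subject to

$$
(\nabla y_h,\nabla v_h)=(u,v_h)\quad\forall v_h\in V_h,\qquad y_h\le\psi\ \text{ on }\mathcal N_h .
$$

Its unique solution satisfies $\bar u_h=A_h\bar y_h$, so restricting the control to $V_h$ gives the same method. There is a measure $\mu_h\ge0$, supported in the nodes where $\bar y_h=\psi$, with

$$
\beta(\nabla\bar u_h,\nabla v_h)=(y_d-\bar y_h,v_h)-\mu_h(v_h)\qquad\forall v_h\in V_h. \tag{2.2}
$$

The following assumption is in force in Sections 2–4.

**Assumption 2.1** (Regular active set). The set $\mathcal A$ is the closure of a nonempty open set with $C^\infty$ boundary $\Gamma$. The functions $\psi$ and $y_d$ are $C^\infty$ near $\mathcal A$, and
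$$\lambda:=y_d-\psi-\beta\Delta^2\psi>0\quad\text{on }\mathcal A .$$

In the interior of $\mathcal A$, (2.1) gives $\mu=\lambda\,dx$. The last condition is therefore strict complementarity.

Let $t$ be the signed distance to $\Gamma$, positive in $G$, and set $U_\rho:=\{t<\rho\}$ and $\Gamma_\tau:=\{t=\tau\}$. We fix $r>0$ such that $U_{9r}\Subset\Omega$, the data are smooth on $\overline{U_{9r}}$, and the normal coordinates $(s,t)\in\Gamma\times[-9r,9r]$ are smooth. Traces on $\Gamma$ are taken from $G$. We put $\chi_\rho:=\chi(t/\rho)$, where $\chi:\mathbb R\to[0,1]$ is smooth, equal to $1$ on $(-\infty,1]$, and equal to $0$ on $[2,\infty)$.

From (1.2), (1.3) and the multiplicative trace inequality we get, for $v\in Y$ and $|\tau|\le r$,

$$
\|v-R_hv\|_{L^\infty(U_r)}\lesssim h^2\ell_h\big(\|v\|_{W^{2,\infty}(U_{2r})}+\|v\|_2\big), \tag{2.3}
$$

$$
\|v-R_hv\|_{L^2(\Gamma_\tau)}+\|v-J_hR_hv\|_{L^2(\Gamma_\tau)}\lesssim h^{3/2}\|v\|_2. \tag{2.4}
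$$

If $f\in H^2(U_{8r})\cap H^4(G\cap U_{8r})$ vanishes on $\mathcal A$ and $v\in Y$ is supported in $U_{8r}$, then Green's formula reads

$$
a(f,v)=(\beta\Delta^2f+f,v)_G+\beta\int_\Gamma\big(\partial_t\Delta f\;v-\Delta f\;\partial_tv\big)\,ds. \tag{2.5}
$$

The form of the multiplier in the next lemma is known from [BK03].

**Lemma 2.2** (Structure of the solution). *The gap $w$ is smooth on $\{0\le t\le 8r\}$ and satisfies $w\simeq t_+^3$ on $\overline\Omega$. The multiplier is*

$$
\mu=\lambda\,dx|_{\mathcal A}+m\,ds|_\Gamma,\qquad m=\beta\,\partial_t^3w>0 .
$$

*The control $\bar u\in H^1_0(\Omega)$ is Lipschitz on $U_{8r}$, smooth on $\mathcal A$, and belongs to $H^2(G)$. It satisfies*

$$
\beta(\nabla\bar u,\nabla v)=(y_d-\bar y,v)-\mu(v)\qquad\forall v\in H^1_0(\Omega). \tag{2.6}
$$

*Proof.* For $v\in C_c^\infty(U_{9r})$, (2.1) gives $a(w,v)=\mu(v)-(\lambda,v)$. Hence $\beta\Delta^2w+w=-\lambda$ in $G\cap U_{9r}$. Since $w\in H^2(U_{9r})$ vanishes on $\mathcal A$, we have $w=\partial_tw=0$ on $\Gamma$. By elliptic regularity, $w$ is smooth up to $\Gamma$. Now (2.5) shows

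$$
\mu(v)=(\lambda,v)_{\mathcal A}+\beta\int_\Gamma(\partial_t\Delta w\;v-\Delta w\;\partial_tv)\,ds .
$$

As $\mu$ is a measure, the coefficient $\Delta w$ of $\partial_t v$ vanishes on $\Gamma$. Thus $w=c_3(s)t^3/6+c_4(s)t^4/24+O(t^5)$ for $t\ge0$, and $m=\beta c_3$. On $\Gamma$ the differential equation reads

$$
\beta(c_4+2c_3\,\Delta t)=-\lambda .
$$

If $c_3(s)\le0$ at some point, then either $c_3(s)<0$, or $c_3(s)=0$ and $c_4(s)<0$. Both contradict $w\ge0$. So $m>0$, and $w\simeq t_+^3$ follows by compactness.

In particular $\mu\in H^{-1}(\Omega)$. Since $-\Delta:Y\to L^2(\Omega)$ is onto, (2.1) identifies $\bar u$ with the $H^1_0$-solution of (2.6). On $U_{8r}$ we have $\bar u=\Delta w-\Delta\psi$. Finally, $(1-\chi_r)\bar u\in H^1_0(\Omega)$ has its Laplacian in $L^2(\Omega)$ and hence lies in $Y$. ∎

## 3 Duality argument

The dual problem is posed on the inactive set, with clamped conditions on the free boundary.

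**Theorem 3.1** (Duality argument for the $L^2$-norm). *For $g\in L^2(G)$ there is a unique $z\in Y$ that vanishes on $\mathcal A$ and satisfies $a(z,v)=(g,v)_G$ for all $v\in Y$ vanishing on $\mathcal A$. With $\|g\|=\|g\|_{L^2(G)}$, there holds*

$$
|z|\lesssim t_+^2\|g\|,\qquad \|z\|_2+\|z\|_{W^{2,\infty}(U_{2r})}+\|\Delta z\|_{L^\infty(\Omega)}+\|\partial_t\Delta z\|_{L^2(\Gamma)}\lesssim\|g\|,
$$

$$
(g,v)_G=a(z,v)+\beta\int_\Gamma\big(\Delta z\;\partial_tv-\partial_t\Delta z\;v\big)\,ds\qquad\forall v\in Y. \tag{3.1}
$$

*Proof.* The Lax–Milgram theorem provides $z$ with $\|z\|_2\lesssim\|g\|$. It solves $\beta\Delta^2z+z=g$ in $G$ with $z=\partial_tz=0$ on $\Gamma$. Elliptic regularity gives $\|z\|_{H^4(G\cap U_{8r})}\lesssim\|g\|$.

Testing with $(1-\chi_r)v$ shows that $v\mapsto((1-\chi_r)\Delta z,\Delta v)$ is bounded on $Y$ by $C\|g\|\|v\|$. Hence $(1-\chi_r)\Delta z\in Y$ with norm at most $C\|g\|$. Sobolev's embedding, the trace theorem and Taylor's formula at $\Gamma$ give the stated bounds.

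For (3.1), apply (2.5) to $\chi_rv$ and the definition of $z$ to $(1-\chi_r)v$. ∎

**Lemma 3.2** (Approximation of the control). *There holds $\|\bar u-Q_h\bar u\|\le\|\bar u-R_h\bar u\|\lesssim h^{3/2}$. For $z$ as in Theorem 3.1,*
$$|(Q_h\bar u-R_h\bar u,\Delta z)|\lesssim h^2\|g\| .$$

*Proof.* Let $B$ be the union of the elements meeting $\Gamma$, so that $|B|\lesssim h$, and let $e=\bar u-I_h\bar u$. By Lemma 2.2,

$$
|e|+h|\nabla e|\lesssim h\ \text{ on }B,\qquad \|e\|_{L^2(\Omega\setminus B)}+h\|\nabla e\|_{L^2(\Omega\setminus B)}\lesssim h^2 .
$$

Thus $\|\bar u-R_h\bar u\|\lesssim h\|\nabla e\|\lesssim h^{3/2}$ and $\|\bar u-Q_h\bar u\|_{L^1}\lesssim\|e\|_{L^1}\lesssim h^2$. The latter bound gives $|(\bar u-Q_h\bar u,\Delta z)|\lesssim h^2\|g\|$.

Using Galerkin orthogonality for both $\bar u$ and $z$, we find

$$
(\bar u-R_h\bar u,-\Delta z)=(\nabla e,\nabla(z-R_hz)).
$$

On $B$ we have $\|\nabla e\|_{L^1(B)}\lesssim h$ and, by (1.4), $|\nabla(z-R_hz)|\lesssim h\|g\|$. On $\Omega\setminus B$ we use the Cauchy–Schwarz inequality and (1.2). ∎

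**Theorem 3.3** (Duality argument for point values). *Let $d=2$ and $x\in G$. There are $z\in Y$ and $g\in L^2(G)$ such that, uniformly in $x$,*

$$
|z|\lesssim t_+^2,\qquad \|z\|_2+\|z\|_{W^{2,8}(U_{r/4})}+\|g\|+\|\Delta z\|_{L^\infty(\Gamma)}+\|\partial_t\Delta z\|_{L^1(\Gamma)}\lesssim1,
$$

*and (3.1) holds with $v(x)+(g,v)_G$ on the left-hand side.*

*Proof.* Suppose $t(x)\ge r$. Let $\mathcal G\in Y$ solve $a(\mathcal G,v)=v(x)$ for all $v\in Y$, and take $z=(1-\chi_{r/4})\mathcal G$. The function $g$ is then a commutator term supported in $\{r/4\le t\le r/2\}$, which is bounded by interior regularity.

Suppose $0<t(x)<r$. Let $\mathcal G$ be the Green's function with pole $x$ of the Dirichlet problem for $\Delta^2$ on the smooth set $\Sigma=\{0<t<8r\}$, extended by zero. Since point evaluation is bounded on $W^{2,8/7}(\Sigma)$, the $L^p$-theory [GGS10, Ch. 2] gives $\|\mathcal G\|_{W^{2,8}(\Sigma)}\lesssim1$. With $d_\Sigma=\operatorname{dist}(\cdot,\partial\Sigma)$, the estimates of [DS04] for the Green's function and the Poisson kernels are

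$$
|\mathcal G(y)|\lesssim d_\Sigma(x)d_\Sigma(y)\min\Big\{1,\frac{d_\Sigma(x)d_\Sigma(y)}{|x-y|^2}\Big\},\qquad
|\Delta\mathcal G(s)|\lesssim\frac{t(x)^2}{|x-s|^2},\qquad
|\partial_t\Delta\mathcal G(s)|\lesssim\frac{t(x)^2}{|x-s|^3}
$$

for $y\in\Sigma$ and $s\in\Gamma$. The first implies $|\mathcal G(y)|\lesssim t(y)^2$, as one sees by distinguishing $t(x)\le2t(y)$ and $t(x)>2t(y)$. The other two give the bounds on $\Gamma$.

Take $z=\beta^{-1}\chi_{2r}\mathcal G$. Then $\beta\Delta^2z+z$ equals, in $G$, the Dirac measure at $x$ plus a function $g$. This function is the sum of $z$ and a commutator term supported in $\{2r\le t\le4r\}$, so $\|g\|\lesssim1$. Green's formula concludes the proof. ∎

## 4 Error analysis

The identity (3.1) contains the slope of the error on $\Gamma$, which the energy norm does not control well enough. We first construct a function $\hat y_h\in V_h$ whose nodal error is small compared with the gap $w$ and whose discrete Laplacian is close to $\bar u$. We then estimate $\hat y_h-\bar y_h$ in the energy norm, on $\Gamma$, in $L^2(\Omega)$ and in $L^\infty(\Omega)$, in this order.

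### 4.1 A discrete cut-off

The following lemma uses the superapproximation technique of [NS74]. The constant $C_0$ is fixed and sufficiently large.

**Lemma 4.1** (Discrete Laplacian of a cut-off function). *Let $C_0h\le\rho\le r$. Let $\eta_h\in V_h$ satisfy $|(\nabla\eta_h,\nabla v_h)|\le M\|v_h\|$ for all $v_h\in V_h$ supported in $U_{4\rho}$. Put $N=\|\eta_h\|_{L^2(U_{4\rho})}$ and $\phi=I_h(\chi_\rho\eta_h)$. Then*

$$
\|\phi\|\lesssim N,\qquad\|A_h\phi\|\lesssim M+\rho^{-2}N,\qquad\|A_h\phi\|_{L^1(\Omega)}\lesssim M+\rho^{-3/2}N .
$$

*Proof.* The first bound is immediate from norm equivalence on each element.

Let $\tilde\chi$ be a cut-off function equal to $1$ on $U_{3\rho}$, supported in $U_{7\rho/2}$, with $|D^i\tilde\chi|\lesssim\rho^{-i}$. Testing with $I_h(\tilde\chi^2\eta_h)$ and using the superapproximation estimate of [DGS11] gives $\|\tilde\chi\nabla\eta_h\|^2\lesssim\rho^{-2}N^2+MN$. This yields the discrete Caccioppoli inequality

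$$
\|\nabla\eta_h\|_{L^2(U_{3\rho})}\lesssim\rho^{-1}N+\rho M .
$$

For $q_h\in V_h$ put $Sq_h:=\chi_\rho q_h-I_h(\chi_\rho q_h)$. This function vanishes outside $\Sigma=\{0<t<3\rho\}$. On each element $K$, interpolation and inverse estimates give

$$
\|\nabla Sq_h\|_{L^2(K)}\lesssim h\rho^{-1}\|\nabla q_h\|_{L^2(K)}+h\rho^{-2}\|q_h\|_{L^2(K)} .
$$

For $v_h\in V_h$, the product rule and an integration by parts show

$$
(A_h\phi,v_h)=(\nabla\eta_h,\nabla I_h(\chi_\rho v_h))+(\nabla\eta_h,\nabla Sv_h)-(\nabla S\eta_h,\nabla v_h)-(2\nabla\chi_\rho\cdot\nabla\eta_h+\eta_h\Delta\chi_\rho,v_h).
$$

With an inverse estimate for $v_h$ we arrive at

$$
|(A_h\phi,v_h)|\lesssim M\|v_h\|+(M+\rho^{-2}N)\|v_h\|_{L^2(\Sigma)} .
$$

This gives the $L^2$-bound. For the $L^1$-bound take $v_h=Q_hq$ with $|q|\le1$ and use $|\Sigma|\lesssim\rho$. ∎

### 4.2 The comparison function $\hat y_h$

We call a family $\psi_h\in V_h$ a *consistent approximation* of $\psi$ if

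$$
\|\psi-\psi_h\|_{L^2(U_{4r})}\lesssim h^2,\qquad|(\nabla(\psi-\psi_h),\nabla v_h)|\lesssim h^2\|v_h\|\quad\text{for all }v_h\in V_h\text{ supported in }U_{4r}. \tag{4.1}
$$

This function is used only in the analysis. We set

$$
\varepsilon_h:=\max_{\mathcal N_h\cap U_r}|\psi-\psi_h|,\qquad \delta:=\varepsilon_h+(h^2\ell_h)^{3/2}. \tag{4.2}
$$

Then $\delta\ge h^3$ and $\delta^{2/3}\ge h^2\ell_h$. An inverse estimate shows that $\delta\to0$. From now on, constants may also depend on those in (4.1).

The *Kuhn triangulation* of $\mathbb R^d$ is the one cut out by the hyperplanes $x_i\in\mathbb Z$ and $x_i-x_j\in\mathbb Z$. We call the meshes *locally uniform* if each of them agrees with an affine image of it on a fixed neighborhood of $\mathcal A$.

**Lemma 4.2** (Consistent approximations). *After decreasing $r$ if necessary, there is a consistent approximation with*

1. *$\varepsilon_h\lesssim h^2\ell_h$, if $k=1$;*
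2. *$\varepsilon_h\lesssim h^3$, if $k\ge2$;*
3. *$\varepsilon_h=0$, if $k=1$ and either $\psi$ is affine near $\mathcal A$ or the meshes are locally uniform.*

*Proof.* Let $\tilde\psi\in C_c^\infty(\Omega)$ agree with $\psi$ on $U_{8r}$. In the first two cases take $\psi_h=R_h\tilde\psi$ and use (1.3). In the third case take $\psi_h=I_h\tilde\psi$. For affine $\psi$ there is nothing to prove.

On a uniform mesh, let $\varphi_i$ be the hat function of the vertex $x_i$. We claim that

$$
(\nabla(q-I_hq),\nabla\varphi_i)=0\qquad\text{for all polynomials $q$ of degree at most }3. \tag{4.3}
$$

If $q$ has degree at most $2$, then $q-I_hq$ is periodic with respect to the vertex lattice. The integral therefore equals $\int\nabla(q-I_hq)\cdot\nabla\sum_j\varphi_j$ over one period, which is zero. If $q$ is a homogeneous cubic in $x-x_i$, the integrand is odd about $x_i$, because the mesh is symmetric about $x_i$. This proves (4.3).

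Taylor expansion now gives $(\nabla(\psi-I_h\psi),\nabla\varphi_i)=O(h^{d+2})$, and (4.1) follows. ∎

**Lemma 4.3** (Properties of $\hat y_h$). *For every consistent approximation there is $\phi_h\in V_h$ with*

$$
\|\phi_h\|\lesssim h^2,\qquad\|A_h\phi_h\|\lesssim h^{3/2},\qquad\|A_h\phi_h\|_{L^1(\Omega)}\lesssim h^2\ell_h \tag{4.4}
$$

*such that $\hat y_h:=R_h\bar y+\phi_h$ satisfies*

$$
|(\hat y_h-\bar y)-(\psi_h-\psi)|\lesssim h^2\ell_h\,(t_++h)\quad\text{on }\mathcal N_h\cap U_r, \tag{4.5}
$$

$$
|\hat y_h-\bar y|\le C\delta+\tfrac12w\quad\text{on }\mathcal N_h. \tag{4.6}
$$

*Proof.* Let $\rho_j=2^{-j}r$, and let $J$ be the largest index with $\rho_J\ge C_0h$. We decompose

$$
\bar y=y_0-\sum_{j=1}^Jw_j-w_*,\qquad y_0=\bar y+\chi_{4r}w,\quad w_j=(\chi_{8\rho_j}-\chi_{4\rho_j})w,\quad w_*=\chi_{4\rho_J}w .
$$

**Treatment of $y_0$.** We have $y_0\in Y$ and $y_0=\psi$ on $U_{4r}$. By (4.1) and (1.2), Lemma 4.1 applies to $\eta_0=\psi_h-R_hy_0$ with $\rho=r$ and $M+N\lesssim h^2$. Thus $\phi_0=I_h(\chi_r\eta_0)$ satisfies $\|\phi_0\|+\|A_h\phi_0\|\lesssim h^2$. Moreover, $R_hy_0+\phi_0=\psi_h$ on $\mathcal N_h\cap U_r$.

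**Treatment of $w_j$.** The function $w_j$ is supported in $\{4\rho_j\le t\le16\rho_j\}$. By Lemma 2.2, $|D^iw_j|\lesssim\rho_j^{3-i}$ for $i\le3$. With $n=\min(k,2)$ we get

$$
\|w_j-R_hw_j\|\lesssim h^{n+1}\|w_j\|_{n+1}\lesssim h^2\rho_j^{3/2}(h/\rho_j)^{n-1}.
$$

As $w_j$ vanishes on $U_{4\rho_j}$, Lemma 4.1 applies to $R_hw_j$ with $\rho=\rho_j$, with $M=0$, and with $N$ bounded by this quantity. Hence $\phi_j=I_h(\chi_{\rho_j}R_hw_j)$ satisfies

$$
\|\phi_j\|\lesssim h^2\rho_j^{3/2},\qquad\|A_h\phi_j\|\lesssim h^2\rho_j^{-1/2},\qquad\|A_h\phi_j\|_{L^1}\lesssim h^2(h/\rho_j)^{n-1}.
$$

**Collecting the terms.** Put $\phi_h=\sum_{j=0}^J\phi_j$. Summation gives (4.4). Since $\chi_{\rho_j}w_j=0$, we have on $\mathcal N_h\cap U_r$

$$
(\hat y_h-\bar y)-(\psi_h-\psi)=\sum_{j=1}^J(1-\chi_{\rho_j})(w_j-R_hw_j)+(w_*-R_hw_*).
$$

The $j$-th term vanishes unless $t>\rho_j$, and it is $O(h^2\ell_h\rho_j)$ by (2.3). The last term is $O(h^3\ell_h)$, because $\|w_*\|_{W^{2,\infty}}\lesssim h$. This proves (4.5).

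By Young's inequality and $w\simeq t_+^3$, the right-hand side of (4.5), including its constant, is at most $\frac12w+C(h^2\ell_h)^{3/2}$. This proves (4.6) in $U_r$. Outside $U_r$ we have $w\gtrsim1$, whereas $\|\hat y_h-\bar y\|_{L^\infty}\lesssim h^{1/2}$ by (1.2), (4.4) and an inverse estimate. ∎

### 4.3 Error estimates

Define $E\in Y$ by $-\Delta E=A_h(\hat y_h-\bar y_h)$. Then $R_hE=\hat y_h-\bar y_h$. By (1.2), (4.4) and Lemma 3.2,

$$
\|(\bar y-\bar y_h)-E\|\lesssim h^2(1+\|E\|_2),\qquad\|(\bar u-\bar u_h)+\Delta E\|\lesssim h^{3/2}. \tag{4.7}
$$

**Lemma 4.4** (Error equation). *For all $v\in Y$,*

$$
a(E,v)=(\mu_h-\mu)(R_hv)+\mathcal R(v),\qquad|\mathcal R(v)|\lesssim(h^{3/2}+h^2\|E\|_2)\|v\|_2. \tag{4.8}
$$

*For $z$ as in Theorem 3.1, $|\mathcal R(z)|\lesssim h^2(\ell_h+\|E\|_2)\|g\|$.*

*Proof.* Subtracting (2.2) from (2.6), both tested with $R_hv$, gives

$$
\beta(R_h\bar u-\bar u_h,-\Delta v)=(\bar y_h-\bar y,R_hv)+(\mu_h-\mu)(R_hv).
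$$

Since $-\Delta E=Q_h\bar u+A_h\phi_h-\bar u_h$, the identity in (4.8) holds with

$$
\mathcal R(v)=\beta(Q_h\bar u-R_h\bar u+A_h\phi_h,-\Delta v)+(\hat y_h-\bar y,R_hv)+(E,v)-(R_hE,R_hv).
$$

Both bounds follow from Lemma 3.2, (4.4) and (1.2). For the second, we pair $\|A_h\phi_h\|_{L^1}$ with $\|\Delta z\|_{L^\infty}$. ∎

**Lemma 4.5** (Energy estimate). *There holds*

$$
\|E\|_2^2+\mu_h(w)+\mu(|E|)\lesssim\delta,\qquad\mu_h(\Omega)\lesssim1,\qquad\|E_-\|_{L^1(\Gamma_\tau)}\lesssim\delta+\tau_+^3\quad(|\tau|\le r).
$$

*In particular, $\mu_h(t_+^j)\lesssim\delta^{j/3}$ for $j=1,2$, and $\mu_h(\Omega\setminus U_\rho)\lesssim\delta$ for each fixed $\rho>0$.*

*Proof.* At the nodes, $R_hE=(\hat y_h-\bar y)-w+(\psi-\bar y_h)$. The last term is nonnegative and vanishes on $\operatorname{supp}\mu_h$. By (4.6),

$$
R_hE\le C\delta-\tfrac12w\ \text{ on }\operatorname{supp}\mu_h,\qquad R_hE\ge-C\delta-\tfrac32w\ \text{ on }\mathcal N_h .
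$$

The second inequality and $h^3\le\delta$ give $J_hR_hE\ge-C(\delta+t_+^3)$ in $\Omega$. With (1.2), (2.4) and the form of $\mu$ we infer

$$
\|E_-\|_{L^1(\Gamma_\tau)}\lesssim\delta+\tau_+^3+h^{3/2}\|E\|_2,\qquad\mu(E_-)+\mu(|E-R_hE|)\lesssim\delta+h^{3/2}\|E\|_2. \tag{4.9}
$$

Take $v=E$ in (4.8) and write $\mu(E)=\mu(|E|)-2\mu(E_-)$. This yields

$$
a(E,E)+\tfrac12\mu_h(w)+\mu(|E|)\lesssim\delta\big(1+\mu_h(\Omega)\big)+h^{3/2}\|E\|_2+h^2\|E\|_2^2. \tag{4.10}
$$

Next take $v=\chi_r$ in (4.8), which gives $\mu_h(R_h\chi_r)\le C(1+\|E\|_2)$. We have $|R_h\chi_r-\chi_r|\le1/2$, and $w\gtrsim1$ outside $U_r$. Therefore

$$
\mu_h(\Omega)\lesssim1+\|E\|_2+\mu_h(w).
$$

We insert this in (4.10) and absorb terms, using $\delta\to0$ and $h^3\le\delta$. This proves the first two bounds. The third follows from (4.9). The remaining ones follow from $w\simeq t_+^3$ and Hölder's inequality. ∎

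The next lemma produces the exponent $2/3$. The error is small on $\Gamma$ and is bounded from below on both sides of $\Gamma$, so its slope cannot be large in either direction.

**Lemma 4.6** (Estimates on the active set and the free boundary). *There holds*

$$
\|E\|_{L^2(\mathcal A)}+\|E\|_{L^2(\Gamma)}\lesssim\delta^{3/4},\qquad\|\partial_tE\|_{L^1(\Gamma)}\lesssim\delta^{2/3}.
$$

*Proof.* As $\lambda$ and $m$ are positive, Lemma 4.5 gives

$$
\|E\|_{L^1(\mathcal A)}+\|E\|_{L^1(\Gamma)}\lesssim\delta,\qquad\|E\|_{L^\infty(\Omega)}\lesssim\delta^{1/2}.
$$

The first claim follows from $\|f\|_{L^2}^2\le\|f\|_{L^1}\|f\|_{L^\infty}$.

Let $\tau=\delta^{1/3}$. For almost every $s\in\Gamma$ and both signs, Taylor's formula gives

$$
\mp\tau\,\partial_tE(s,0)\le E_-(s,\pm\tau)+|E(s,0)|+\tau^{3/2}\|\partial_t^2E(s,\cdot)\|_{L^2(-\tau,\tau)} .
$$

Integrating over $\Gamma$ and using Lemma 4.5, we obtain

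$$
\tau\|\partial_tE\|_{L^1(\Gamma)}\lesssim\delta+\tau^3+\tau^{3/2}\delta^{1/2}\lesssim\delta. \qquad∎
$$

**Theorem 4.7** (Estimates for the state and the control in $L^2$). *Let Assumption 2.1 hold, and let $\delta$ be given by (4.2) for any consistent approximation of $\psi$. Then*

$$
\|E\|+\|\bar y-\bar y_h\|\lesssim\delta^{2/3},\qquad\|\bar u-\bar u_h\|\lesssim\delta^{1/2}.
$$

*Moreover, for $g$ and $z$ as in Theorem 3.1,*

$$
\Big|(g,E)_G-\mu_h(z)-\beta\int_\Gamma\Delta z\;\partial_tE\,ds\Big|\lesssim(h^2\ell_h+\delta^{3/4})\|g\|. \tag{4.11}
$$

*Proof.* We combine (3.1) for $v=E$ with (4.8) for $v=z$. Since $\mu(z)=0$, the expression in (4.11) equals

$$
(\mu_h-\mu)(R_hz-z)+\mathcal R(z)-\beta\int_\Gamma\partial_t\Delta z\;E\,ds\eqqcolon T_1+T_2+T_3 .
$$

Using (2.3) on $U_r$ and $\mu_h(\Omega\setminus U_r)\lesssim\delta$, we get $|T_1|\lesssim(h^2\ell_h+\delta)\|g\|$. Lemma 4.4 gives $|T_2|\lesssim h^2\ell_h\|g\|$, and Lemma 4.6 gives $|T_3|\lesssim\delta^{3/4}\|g\|$. This proves (4.11).

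By Lemmas 4.5 and 4.6,

$$
|\mu_h(z)|\lesssim\mu_h(t_+^2)\|g\|\lesssim\delta^{2/3}\|g\|,\qquad\Big|\int_\Gamma\Delta z\;\partial_tE\,ds\Big|\lesssim\delta^{2/3}\|g\| .
$$

The choice $g=E|_G$ yields $\|E\|_{L^2(G)}\lesssim\delta^{2/3}$. The active set is covered by Lemma 4.6. We conclude with (4.7) and Lemma 4.5. ∎

**Theorem 4.8** (Estimate for the state in $L^\infty$). *If in addition $d=2$, then*
$$\|R_h\bar y-\bar y_h\|_{L^\infty(\Omega)}\lesssim\delta^{2/3}+h^{3/2}.$$

*Proof.* The Gagliardo–Nirenberg inequality gives

$$
\|E\|_{L^\infty(\mathcal A)}\lesssim\|E\|_{L^1(\mathcal A)}^{1/3}\|E\|_2^{2/3}\lesssim\delta^{2/3}.
$$

For $x\in G$ take $z$ and $g$ from Theorem 3.3. By (1.3),

$$
\|z-R_hz\|_{L^\infty(U_{r/8})}\lesssim h^{7/4}\ell_h\lesssim h^{3/2}.
$$

Hence (4.8) and Lemma 4.5 give

$$
|a(E,z)|\lesssim\mu_h(t_+^2)+\mu_h(\Omega\setminus U_{r/8})+h^{3/2}\lesssim\delta^{2/3}+h^{3/2}.
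$$

The other terms in the representation of $E(x)$ are bounded by a multiple of

$$
\|E\|+\|\partial_tE\|_{L^1(\Gamma)}+\|E\|_{L^\infty(\Gamma)}\lesssim\delta^{2/3}.
$$

Thus $\|E\|_{L^\infty(\Omega)}\lesssim\delta^{2/3}+h^{3/2}$.

Finally, $R_h\bar y-\bar y_h=R_hE-\phi_h$. By (1.2) we have $\|E-R_hE\|_{L^\infty}\lesssim h\delta^{1/2}\le\delta^{2/3}$ and $\|\phi_h\|_{L^\infty}\lesssim\|A_h\phi_h\|\lesssim h^{3/2}$. ∎

**Corollary 4.9** (Convergence rates). *Under Assumption 2.1, the errors are bounded by constant multiples of the following quantities.*

| | state in $L^2(\Omega)$ | control in $L^2(\Omega)$ |
|---|---|---|
| $k=1$ | $h^{4/3}\lvert\log h\rvert^{2/3}$ | $h\lvert\log h\rvert^{1/2}$ |
| $k=1$, with $\psi$ affine near $\mathcal A$ or locally uniform meshes | $h^2\lvert\log h\rvert$ | $h^{3/2}\lvert\log h\rvert^{3/4}$ |
| $k\ge2$ | $h^2$ | $h^{3/2}$ |

*For $k=1$ we also have $\|\bar y-\bar y_h\|_1\lesssim h$. For $k=1$, $d=2$ and every $\Omega'\Subset\Omega$,*

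$$
\|\bar y-\bar y_h\|_{L^\infty(\Omega')}\lesssim h^{4/3}|\log h|^{2/3}.
$$

*Proof.* The table follows from Lemma 4.2 and Theorem 4.7.

For the $H^1$-bound, write $\bar y-\bar y_h=(\bar y-R_h\bar y)-\phi_h+R_hE$. The first two terms are $O(h)$ in $H^1(\Omega)$. For the third, $\|E\|_1\lesssim\|E\|^{1/2}\|E\|_2^{1/2}\lesssim\delta^{7/12}\lesssim h$.

The last claim follows from Theorem 4.8 and (1.3). Indeed, $\bar y\in W^{2,\infty}_{\rm loc}(\Omega)$ by Lemma 2.2 and interior regularity in $G$. ∎

**Remark 4.10.** The control estimate in the first row is the known one [BGS20]. The state estimate in the second row is optimal up to the logarithm, since $\bar y$ is smooth and not affine on some ball. The next section shows that both exponents in the first row are sharp.

## 5 An example with order 4/3

Let $d\in\{2,3\}$, $k=1$, $\Omega=(-2,2)^d$, $\beta=1$, and $\psi=1+|x|^2/2$. With $t=|x|-1$ we set

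$$
w_0=\tfrac16t_+^3(1-4t),\qquad\bar y=\chi(10t)\,(\psi-w_0).
$$

Then $\bar y\le\psi$, with equality exactly on the closed unit ball $\mathcal A$. On $G$ define $y_d=\Delta^2\bar y+\bar y$. This function is smooth up to $\Gamma$, where

$$
y_d-\psi=-\Delta^2w_0=18-2d>0 .
$$

We extend it smoothly to $\mathcal A$ with $\lambda=y_d-\psi>0$. By (2.5), equation (2.1) holds with $\mu=\lambda\,dx|_{\mathcal A}+ds|_\Gamma$. Hence $\bar y$ is the optimal state, and Assumption 2.1 holds. We take $r=1/100$.

Let $\mathcal T_h^0$ be the Kuhn triangulation of $\Omega$ with grid spacing $h$, where $2/h\in\mathbb N$. Set $\gamma=1/6$ for $d=2$ and $\gamma=9/32$ for $d=3$, and define $T$ by

$$
\tfrac23T^3=\gamma h^2 .
$$

The mesh $\mathcal T_h$ is obtained by splitting each simplex $K\in\mathcal T_h^0$ that meets the sphere $\Gamma_T$ into $d+1$ simplices at its barycenter $x_K$. These meshes are conforming, shape-regular and quasi-uniform.

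**Theorem 5.1** (Sharpness). *For these data and the meshes $\mathcal T_h$,*

$$
\|\bar y-\bar y_h\|\simeq h^{4/3},\qquad\|\bar u-\bar u_h\|\simeq h .
$$

*The lower bound for the state holds already in $L^2(U_{2r})$, and hence also in $L^\infty(U_{2r})$.*

On the coarser meshes $\mathcal T_h^0$ the state error is $O(h^2|\log h|)$ by Corollary 4.9. Adding one layer of nodes thus lowers the order from $2$ to $4/3$.

**Lemma 5.2** (Overshoot at the added nodes). *There is a consistent approximation such that, on $\mathcal N_h\cap U_r$, the difference $\psi_h-\psi$ equals $\gamma h^2$ at the added barycenters and $0$ at all other nodes.*

*Proof.* Let $b_K$ be the hat function of $x_K$. The $b_K$ are orthogonal in $H^1_0(\Omega)$ to each other and to the linear finite element space on $\mathcal T_h^0$. Together with that space they span $V_h$.

The barycentric coordinates $\lambda_i$ of a Kuhn simplex satisfy $\sum_i|\nabla\lambda_i|^2=2d/h^2$, and $b_K=(d+1)\min_i\lambda_i$. Hence

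$$
\|\nabla b_K\|^2=\frac{2d(d+1)|K|}{h^2},\qquad(\nabla\psi,\nabla b_K)=-\frac{d|K|}{d+1}.
$$

Let $I_h^0$ be the interpolant on $\mathcal T_h^0$, let $\tilde\psi$ be as in the proof of Lemma 4.2, and set

$$
\psi_h=I_h^0\tilde\psi-\frac{h^2}{2(d+1)^2}\sum_Kb_K .
$$

By these formulas and (4.3), $(\nabla(\psi-\psi_h),\nabla v_h)=0$ for all $v_h$ supported in $U_{4r}$. So (4.1) holds.

Finally,

$$
(I_h^0\psi-\psi)(x_K)=\frac1{2(d+1)^2}\sum_e|e|^2 ,
$$

where the sum runs over the edges of $K$. It equals $4h^2$ for $d=2$ and $10h^2$ for $d=3$. This gives the stated values of $\gamma$. ∎

*Proof of Theorem 5.1.* With this $\psi_h$ we have $\delta\simeq h^2\simeq T^3$, and Theorem 4.7 gives the upper bounds. For the lower bounds we identify $E$ near $\Gamma$ to leading order. All $o(\cdot)$ terms refer to $h\to0$ and are uniform in space.

**The boundary layer.** Define

$$
p(t)=\tfrac1{12}\big[(t+T)_+^3+(t-T)_+^3\big]-\tfrac16t_+^3,\qquad E^*=\chi_r\,p(t)\in Y .
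$$

Then $p''=\frac12(T-|t|)_+$ and $p\ge0$. Moreover, $p=0$ for $t\le-T$, $p=T^2t/2$ for $t\ge T$, and $p'(0)=T^2/4$. Consequently,

$$
\|E^*\|_{W^{1,\infty}}\lesssim T^2,\qquad\|E^*\|_{W^{2,\infty}}\lesssim T,\qquad\Delta E^*=p''(t)+O(T^2),\qquad\|\Delta E^*\|\simeq T^{3/2}.
$$

Let $\sigma_\tau(v)=\int_{|\theta|=1}v((1+\tau)\theta)\,d\theta$. For $v\in Y$, the function $V(\tau)=\sigma_\tau(v)$ satisfies $\|V\|_{H^2(-r,r)}\lesssim\|v\|_2$. In polar coordinates,

$$
(p'',\Delta v)=\int p''\big[(1+\tau)^{d-1}V''+(d-1)(1+\tau)^{d-2}V'\big]d\tau=\tfrac12V(T)+\tfrac12V(-T)-V(0)+O(T^2\|v\|_2).
$$

Since $\sigma_0=ds|_\Gamma$, it follows that

$$
a(E^*,v)=(\mu^*-\mu)(v)+O(T^2\|v\|_2),\qquad\mu^*:=\lambda\,dx|_{\mathcal A}+\tfrac12(\sigma_T+\sigma_{-T})\ge0. \tag{5.1}
$$

Put $D=E-E^*$ and $D_h=R_hD$. By Lemma 4.5 and Theorem 4.7, $\|D\|_2\lesssim T^{3/2}$ and $\|D\|\lesssim T^2$. By (1.2) and (2.4),

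$$
(\mu+\mu^*)(|D-D_h|)\lesssim h^{3/2}T^{3/2}=o(T^3).
$$

Subtracting (5.1) from (4.8) with $v=D$ therefore gives

$$
a(D,D)+\mu^*(|D|)\le\mu_h(D_h)+2\mu^*((D_h)_-)+o(T^3). \tag{5.2}
$$

**Nodal values.** By (4.5), and by (2.3) applied to $E^*$, we have on $\mathcal N_h\cap U_r$

$$
D_h=(\psi-\bar y_h)-\Theta+O\big(h^2\ell_h(t_++T)\big),\qquad\Theta:=w+E^*-(\psi_h-\psi). \tag{5.3}
$$

At an added barycenter, $t=T+O(h)$. There

$$
w+E^*=\tfrac23T^3+O(T^4+hT^2)=\gamma h^2+o(T^3),
$$

so $\Theta=o(T^3)$. At all other nodes, $\Theta=w+E^*\ge0$.

**Treatment of $\mu_h(D_h)$.** The first term in (5.3) vanishes on $\operatorname{supp}\mu_h$. By Lemma 4.5, $\mu_h(\Omega)\lesssim1$, $\mu_h(t_+)\lesssim T$ and $\mu_h(\Omega\setminus U_r)\lesssim T^3$. Also $\|D_h\|_{L^\infty}\lesssim T^{3/2}$. Hence

$$
\mu_h(D_h)\le o(T^3)+Ch^2\ell_hT+CT^{9/2}=o(T^3).
$$

**Treatment of $\mu^*((D_h)_-)$.** At nodes with $t\le2T$, (5.3) gives $D_h\ge-\Theta-o(T^3)$. We consider the three parts of $\mu^*$.

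- *The volume part.* At the nodes of elements meeting $\mathcal A$, we have $\Theta\lesssim T^3$, and $\Theta=0$ if $t\le-T$. As $D_h$ is piecewise linear, $\int_{\mathcal A}(D_h)_-\lesssim T^4+o(T^3)$.

- *The inner sphere.* At nodes within distance $O(h)$ of $\Gamma_{-T}$ we have $\Theta\lesssim h^3$. So $\sigma_{-T}((D_h)_-)=o(T^3)$.

- *The outer sphere.* The sphere $\Gamma_T$ is covered by the split simplices $K$, and $D_h(x_K)\ge-o(T^3)$. Let $B\subset\{|t-T|\le Ch\}$ be their union. Since $\sigma_T(K)\lesssim h^{d-1}$,
$$
\sigma_T((D_h)_-)\lesssim o(T^3)+\sum_Kh^d\|\nabla D_h\|_{L^\infty(K)}\lesssim o(T^3)+\|\nabla D_h\|_{L^1(B)} .
$$
The trace and interpolation inequalities give $\|\nabla D\|_{L^2(\Gamma_\tau)}\lesssim\|D\|^{1/4}\|D\|_2^{3/4}\lesssim T^{13/8}$ for $|\tau|\le r$. With (1.2) and $h\simeq T^{3/2}$ we obtain
$$
\|\nabla D_h\|_{L^1(B)}\lesssim hT^{13/8}+h^{3/2}\|D\|_2\lesssim T^{25/8}=o(T^3).
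$$

**Collecting the terms.** Inequality (5.2) now yields

$$
\|D\|_2^2+\sigma_T(|D|)+\sigma_{-T}(|D|)=o(T^3).
$$

In particular $\|\Delta E\|\ge\|\Delta E^*\|-\|\Delta D\|\gtrsim T^{3/2}\simeq h$. By (4.7), this is the lower bound for the control.

Taylor's formula for $\tau\mapsto\sigma_\tau(D)$ gives

$$
\int_\Gamma\partial_tD\,ds=\frac{\sigma_T(D)-\sigma_{-T}(D)}{2T}+O(T^{1/2}\|D\|_2)=o(T^2).
$$

Therefore $\int_\Gamma\partial_tE\,ds=\frac14|\Gamma|T^2+o(T^2)$.

Let $z=\chi_r\,t_+^2$ and $g=(\Delta^2z+z)|_G$. Then $z$ is the dual solution of Theorem 3.1 for this $g$, which is independent of $h$ and supported in $\overline{U_{2r}}$. We have $z\ge0$, so $\mu_h(z)\ge0$, and $\Delta z=2$ on $\Gamma$. Since $h^2\ell_h+\delta^{3/4}=o(T^2)$, estimate (4.11) gives

$$
(g,E)_G\ge\tfrac12|\Gamma|T^2-o(T^2).
$$

Thus $\|E\|_{L^2(U_{2r})}\gtrsim T^2\simeq h^{4/3}$, and (4.7) gives the lower bound for the state. ∎
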